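# The modified Landau–Lifshitz equation with nonzero boundary conditions beyond the cubic truncation: Riemann–Hilbert solutions and validity for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Riemann–Hilbert (RH) solutions of the modified Landau–Lifshitz (mLL) equation with nonzero boundary conditions (NZBCs) found by Yang and Tian solve a cubic truncation of that equation. We remove the truncation in the undamped case. The same RH matrix, evaluated at one finite point, solves the full equation. This gives a theta condition and, for poles of arbitrary order, the exact range of the tilt angle. Our main result is that every reflectionless solution of the cubic model with amplitude and poles of size $\varepsilon$ stays within $O(\varepsilon^3)$ of an exact solution, uniformly in space and for all times, once the precession frequency of the background is given its exact value. This holds although the background is modulationally unstable. The constant is explicit and does not depend on the number or orders of the poles, or on the norming constants. We also prove an estimate for solutions with radiation, and show that the order $\varepsilon^3$ is optimal.

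## 1. Introduction

A uniaxial ferromagnetic nanowire carrying a spin-polarized current is described by the mLL equation [1, 2]. Without damping, and in dimensionless variables, it reads
$$\mathbf m_t=-\mathbf m\times\mathbf m_{xx}+\beta\,\mathbf m_x-(m_3+h)\,\mathbf m\times\mathbf e_3,\qquad|\mathbf m|=1,\tag{1.1}$$
where $\beta$ measures the spin torque and $h$ the external field. For long waves of small amplitude it is customary [3, 4] to replace (1.1) by a cubic equation for $\hat q=m_1+im_2$:
$$i\hat q_t-\hat q_{xx}-\tfrac12|\hat q|^2\hat q+(1+h)\hat q-i\beta\hat q_x=0.\tag{1.2}$$

Both parameters can be removed. With $m_1+im_2=e^{iht}p(x+\beta t,t)$ and $m_3=n(x+\beta t,t)$, equation (1.1) becomes the *full equation*
$$ip_t=(np_x-pn_x)_x-np,\qquad n_t=-\operatorname{Im}(\bar pp_x)_x,\qquad|p|^2+n^2=1.\tag{1.3}$$
With $\hat q=2e^{i(1+h-2q_0^2)t}q(x+\beta t,t)$, equation (1.2) becomes the *cubic model*
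$$iq_t=q_{xx}+2(|q|^2-q_0^2)q.\tag{1.4}$$
The NZBCs are $q\to q_\pm$ as $x\to\pm\infty$, with $|q_\pm|=q_0$. We assume $0\le q_0<\frac12$ and write
$$2q_0=\sin\vartheta_0,\qquad\omega=\cos\vartheta_0=\sqrt{1-4q_0^2}.$$
The background of (1.3) is a uniform precession with cone angle $\vartheta_0$ and frequency $\omega$. The cubic model predicts $p\approx2e^{i(1-2q_0^2)t}q$.

Yang and Tian [5] solved (1.2) with NZBCs by an RH problem with simple and double poles, along the lines of [6, 7]. For the cubic model there are now poles of any order [8], a transform that admits spectral singularities [9], long-time asymptotics [10, 11] and global well-posedness in the Zhidkov space [12].

The undamped full equation is gauge equivalent to the cubic one. This was shown by Nakamura and Sasada [13] and by Kundu and Pashaev [14], following Zakharov and Takhtajan [15]. Particular breathers of the full equation on a spin wave appear in [16, 17].

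Less is known about whether the cubic model approximates the full equation. De Laire and Gravejat [18] justified it for decaying data, in any dimension, on bounded intervals of the slow time $\varepsilon^2t$. Approximation theorems of Gronwall type that cover breathers are available for the Klein–Gordon equation [19], and an integrable transformation was used to justify a cubic approximation of KdV in [20]. A Gronwall argument cannot be uniform in time under NZBCs, because modulational instability amplifies errors exponentially.

We avoid this difficulty by constructing the exact solution from an eigenfunction of the cubic model, so that the error at time $t$ is estimated at that time alone. Let $q$ be reflectionless with poles $k_1,\dots,k_N$, repeated according to their order, and put
$$\alpha=q_0+2\sum_j\operatorname{Im}k_j,\qquad R=\alpha+\max_j|k_j|.\tag{1.5}$$
We prove that for $\alpha\le\frac18$ there is an explicit solution of (1.3) with
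$$\sup_{(x,t)\in\mathbb R^2}\big|p(x+1,t)-2e^{i\omega t}q(x,t)\big|\le88\,\alpha R^2.\tag{1.6}$$
This covers the simple- and double-pole solutions of [5] in the regime where (1.2) is derived. Theorem 1 below is a form of the known gauge equivalence, and Theorem 2 is its consequence for the RH problem. To our knowledge, Theorems 3–7 are new.

Section 2 treats the direct problem and the reconstruction formula for the full equation. Section 3 factorizes the RH solution with poles of arbitrary order. Section 4 studies the resulting solitons. Section 5 proves (1.6), its counterpart with radiation, and its optimality. Section 6 contains the conclusions.

## 2. Direct scattering problem with NZBCs

All solutions are smooth. A bar denotes complex conjugation, $*$ the adjoint, and $\|\cdot\|_s$ the $L^s$ norm in $x$. Matrices carry the operator norm.

### 2.1. Lax pair and the full equation

Equation (1.4) is the compatibility condition of
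$$\psi_x=X\psi,\qquad\psi_t=T\psi,\tag{2.1}$$
where
$$X=ik\sigma_3+Q,\qquad T=2ik^2\sigma_3+2kQ-i\sigma_3Q_x-i(|q|^2-q_0^2)\sigma_3,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.$$

**Theorem 1.** *Let $q$ solve (1.4), and let $\psi\neq0$ solve (2.1) at $k=i/2$. Then*
$$p=\frac{2\psi_1\psi_2}{|\psi_1|^2+|\psi_2|^2},\qquad n=\frac{|\psi_2|^2-|\psi_1|^2}{|\psi_1|^2+|\psi_2|^2}\tag{2.2}$$
*is a smooth solution of (1.3).*

*Proof.* A nonzero solution of (2.1) vanishes nowhere. Put $A=\psi_1$, $B=\bar\psi_2$ and $c=\frac12+|q|^2-q_0^2$. Then (2.1) reads
$$\begin{aligned}A_x&=-\tfrac12A+q\bar B,& iA_t&=cA-(q-q_x)\bar B,\\ B_x&=\tfrac12B-q\bar A,& iB_t&=cB-(q+q_x)\bar A.\end{aligned}\tag{2.3}$$
Differentiation gives $A_{xx}=(\frac14-|q|^2)A+q_x\bar B$ and $B_{xx}=(\frac14-|q|^2)B-q_x\bar A$. Hence, with $V=2|q|^2-q_0^2-\frac14$,
$$iA_t=A_{xx}-A_x+VA,\qquad iB_t=B_{xx}+B_x+VB.\tag{2.4}$$
Where $B\ne0$, set $w=A/B=p/(1+n)$ and $\ell=B_x/B$. By (2.3),
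$$w_x+w=q\frac{\bar B}{B}(1+|w|^2),\qquad2\ell=1-\frac{2\bar w(w_x+w)}{1+|w|^2}.$$
By (2.4), $iw_t=w_{xx}-w_x+2\ell(w_x-w)$. Therefore
$$iw_t=w_{xx}-\frac{2\bar ww_x^2}{1+|w|^2}-\frac{1-|w|^2}{1+|w|^2}\,w,$$
which is (1.3) in the stereographic coordinate.

The system (2.3) is invariant under exchanging $A$ and $B$ and reversing $x$. Equation (1.3) is invariant under $x\mapsto-x$ and under $(p,n)\mapsto(\bar p,-n)$. So the same computation for $B/A$ covers the points where $B=0$. ∎

Multiplying $\psi$ by a constant only rotates the magnetization about $\mathbf e_3$. The next result shows that (2.2) reaches all initial data.

**Proposition 1.** *Every smooth $\mathbf m^0=(p^0,n^0):\mathbb R\to\mathbb S^2$ has the form (2.2), where $\psi$ solves $\psi_x=X\psi$ at $k=i/2$ for a smooth potential $q^0$. Suppose also that $\int(1+|x|)|\mathbf m^0_x|\,dx<\infty$, that $n^0(-\infty)=\omega$, and that $|n^0(+\infty)|=\omega$. Then $q^0-q_\pm\in L^1(\mathbb R_\pm)$ for constants $q_\pm$ of modulus $q_0$, and $\psi\to0$ as $x\to-\infty$.*

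*Proof.* Choose a smooth unit vector $a=(a_1,a_2)^T$ with $p^0=2a_1\bar a_2$ and $n^0=|a_2|^2-|a_1|^2$. Adjust its phase so that $a^*a_x=0$; then $|a_x|=|\mathbf m^0_x|/2$. Put
$$(A,B)=(a_1,a_2)\exp\Big(\tfrac12\int_0^xn^0\Big).$$
The vector $(A_x+\frac12A,\,B_x-\frac12B)$ is orthogonal to $(A,B)$. It therefore equals $q^0(\bar B,-\bar A)$, with
$$q^0=a_2a_{1,x}-a_1a_{2,x}+a_1a_2.$$
This is the spatial part of (2.3). The remaining claims follow from these formulas and $|a_1a_2|=|p^0|/2$. ∎

### 2.2. Uniformization coordinate, reconstruction formula and theta condition

We recall the setting of [5, 6]. Assume that $q-q_\pm\in L^1(\mathbb R_\pm)$ and that $q_x\to0$ as $|x|\to\infty$, locally uniformly in $t$. Put
$$k=\tfrac12\Big(z-\frac{q_0^2}z\Big),\quad\lambda=\tfrac12\Big(z+\frac{q_0^2}z\Big),\quad\theta=\lambda(x+2kt),\quad E_\pm=I+\frac iz\sigma_3Q_\pm,\quad\gamma=1+\frac{q_0^2}{z^2}.$$
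The Jost solutions satisfy $\Phi_\pm\sim E_\pm e^{i\theta\sigma_3}$ as $x\to\pm\infty$. The columns $\Phi_{+,1}$ and $\Phi_{-,2}$, and the coefficient $s_{11}=\det(\Phi_{+,1},\Phi_{-,2})/\gamma$, are analytic in $D^+=\{\operatorname{Im}\lambda>0\}$. In $D^+$ the RH matrix is
$$M=(\Phi_{+,1}/s_{11},\ \Phi_{-,2})\,e^{-i\theta\sigma_3}.$$

The value $k=i/2$ corresponds to
$$z_*=\tfrac i2(1+\omega)\in D^+,\qquad e^{-i\theta(z_*)}=e^{\omega(x+it)/2}.$$
Write $\mu_\pm=iq_\pm/z_*$. Then $|\mu_\pm|=\tan(\vartheta_0/2)$ and $\mu_\pm=q_\pm(1+|\mu_\pm|^2)$.

**Theorem 2.** *The functions*
$$p=\frac{2e^{i\omega t}M_{12}M_{22}}{|M_{12}|^2+|M_{22}|^2}\bigg|_{z=z_*},\qquad n=\frac{|M_{22}|^2-|M_{12}|^2}{|M_{12}|^2+|M_{22}|^2}\bigg|_{z=z_*}\tag{2.5}$$
*solve (1.3), and $(p,n)\to(2q_-e^{i\omega t},\omega)$ as $x\to-\infty$. If $s_{11}(z_*)\neq0$, then $n\to\omega$ as $x\to+\infty$, and the limits $p_\pm$ of $p$ obey the theta condition*
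$$\frac{p_+}{p_-}=\frac{q_+}{q_-}\cdot\frac{s_{11}(z_*)}{\overline{s_{11}(z_*)}}\qquad(q_0>0).\tag{2.6}$$
*If $s_{11}(z_*)=0$, the solution is a domain wall: $n\to-\omega$ as $x\to+\infty$.*

*Proof.* Apply Theorem 1 to $\psi=\Phi_{-,2}(z_*)$. As $x\to-\infty$ we have $\psi\sim(\mu_-,1)^Te^{\omega(x+it)/2}$, which gives the first limit.

By Levinson's theorem, the spatial equation has a solution $\tilde\Phi\sim(\mu_+,1)^Te^{\omega(x+it)/2}$ as $x\to+\infty$. Since $\det(\Phi_{+,1},\tilde\Phi)=\gamma(z_*)\ne0$, the vector $\psi-s_{11}(z_*)\tilde\Phi$ is a multiple of the decaying column $\Phi_{+,1}$. Inserting these asymptotics into (2.2) proves both cases. ∎

### 2.3. The eigenfunction of a small potential

In this subsection no boundary condition is imposed. We call a solution $q$ of (1.4) on $\mathbb R\times J$, with $J$ an interval, *admissible* if $q,q_x,q_{xx}$ are bounded on compact time intervals and
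$$r(t):=\|q(t)\|_\infty<\tfrac12\qquad(t\in J).$$
The last condition says that $\sup_x|\hat q|<1$, as it should be for the transverse part of a unit vector in the upper hemisphere. Let
$$(\mathcal Kf)(x)=\int_0^\infty e^{-s}f(x-s)\,ds.$$

**Proposition 2.** *Let $q$ be admissible. Up to a constant factor, exactly one solution of (2.1) at $k=i/2$ satisfies $|\psi_1|<|\psi_2|$ for all $x$ at some time. It then does so at all times. The ratio $\mu=\psi_1/\psi_2$ satisfies*
$$\mu=\mathcal K(q+\bar q\mu^2),\qquad\frac{|\mu|}{1+|\mu|^2}\le r(t),\qquad|\mu|\le2r(t).\tag{2.7}$$

*Proof.* Fix a time $t_0$. The spatial equation gives
$$\mu_x=-\mu+q+\bar q\mu^2,\qquad\psi_{2,x}=(\tfrac12-\bar q\mu)\psi_2.\tag{2.8}$$
For bounded $\mu$, the first equation is equivalent to $\mu=\mathcal K(q+\bar q\mu^2)$. The right side maps the closed unit ball of $C_b(\mathbb R)$ into itself, with Lipschitz constant at most $2r<1$. It also preserves the ball of radius $\mu_r$, where $\mu_r\in[0,1)$ solves $\mu_r=r(1+\mu_r^2)$. Hence there is a unique fixed point in the unit ball, and it satisfies (2.7). By (2.8), it determines $\psi(\cdot,t_0)$ up to a factor, and $\psi(x,t_0)\to0$ as $x\to-\infty$.

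Extend $\psi$ in time by (2.1). Since $T$ is bounded on compact time intervals, $\psi(x,t)\to0$ as $x\to-\infty$ for every $t$. Moreover,
$$\partial_x(|\psi_2|^2-|\psi_1|^2)=|\psi|^2-4\operatorname{Re}(q\bar\psi_1\psi_2)\ge(1-2r)|\psi|^2>0.$$
Thus $|\psi_1|<|\psi_2|$ at every time, and the first paragraph applies at every time. ∎

We call the corresponding solution (2.2) the *lift* of $q$. It is unique up to a rotation about $\mathbf e_3$, and it satisfies $n>0$ and
$$p=\frac{2e^{i\phi}\mu}{1+|\mu|^2},\qquad\phi=2\arg\psi_2.\tag{2.9}$$

## 3. Inverse scattering problem with poles of arbitrary order

### 3.1. Reflectionless potentials

Fix a constant $q_b$ with $|q_b|=q_0$, and let $Q_b$, $X_b$, $T_b=2kX_b$ and $E_b$ be the associated matrices. Let $k_1,\dots,k_N$ lie in the upper half-plane, with repetitions allowed, and put $\eta_j=\operatorname{Im}k_j$.

We call a solution $q$ of (1.4) on $\mathbb R^2$ *reflectionless with poles $k_1,\dots,k_N$* if there is a matrix $W(x,t;k)$, smooth in $(x,t)$, such that
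$$W_x=XW-WX_b,\qquad W_t=TW-WT_b,\tag{3.1}$$
and, at each $(x,t)$,
$$W=G_N\cdots G_1,\qquad G_j=I-\frac{2i\eta_j}{k-\bar k_j}\Pi_j,\tag{3.2}$$
where the $\Pi_j$ are orthogonal projections of rank one.

The classical Darboux transformation [21] produces such solutions. Given a solution $q^{(j-1)}$ and a nonzero solution $y$ of its Lax pair at $k_j$, put
$$\Pi_j=\frac{yy^*}{|y|^2},\qquad q^{(j)}=q^{(j-1)}-4\eta_j(\Pi_j)_{12}.$$
Then $q^{(j)}$ is a smooth solution, and $G_j$ intertwines the two Lax pairs. Starting from $q^{(0)}=q_b$, we see that **the projections $\Pi_j(0,0)$ can be prescribed arbitrarily**. They play the role of the norming constants.

We now check that the definition contains the solutions of the RH problem. Let $q_0>0$. Suppose that the reflection coefficient vanishes, and let $z_1,\dots,z_N$ be the zeros of $s_{11}$ in $D^+\cap\{\operatorname{Im}z>0\}$, listed with multiplicity. Then $M$ is rational in $z$ and has the following properties [5–8]:

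1. $Me^{i\theta\sigma_3}$ solves (2.1), $\det M=\gamma$, and $M(\infty)=I$.
2. $M(\bar z)^*M(z)=\gamma(z)I$ and $M(z)=\frac izM(\hat z)\sigma_3Q_-$, where $\hat z=-q_0^2/z$.
3. For $\operatorname{Im}z\ge0$, $z\neq0$, the first column has poles only at the $z_j$ and the second only at the $\hat z_j$. Their orders do not exceed the multiplicities.

**Proposition 3.** *Such a solution is reflectionless with poles $k_j=k(z_j)$.*

*Proof.* Let $F=\operatorname{diag}(f_1,f_2)$, where
$$f_1=\prod_j\frac{z-z_j}{z-\bar z_j},\qquad f_2=\prod_j\frac{z+q_0^2/z_j}{z+q_0^2/\bar z_j}.$$
With $c=\prod_jz_j/\bar z_j$ we have $f_1(\hat z)=cf_2(z)$ and $f_2(\hat z)=\bar cf_1(z)$. Take $q_b=\bar cq_-$. Then both $MF$ and $E_b$ satisfy the second symmetry in property 2, with $Q_b$ in place of $Q_-$. Hence
$$W=MFE_b^{-1}$$
is invariant under $z\mapsto\hat z$. It is therefore rational in $k$, with $W(\infty)=I$. Property 1 gives (3.1), and property 2 shows that $W$ is unitary for real $k$.

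The factor $F$ cancels the poles listed in property 3. The pole of $E_b^{-1}$ at $z=iq_0$ is simple, while an invariant function has poles of even order at this fixed point of $z\mapsto\hat z$. So $W$ is holomorphic for $\operatorname{Im}k\ge0$. Also,
$$\det W=f_1f_2=\prod_j\frac{k-k_j}{k-\bar k_j}.$$

It remains to carry out the Blaschke–Potapov factorization. Let $\Pi_1$ project onto a line in $\ker W(k_1)$. Then $WG_1^{-1}$ is still holomorphic for $\operatorname{Im}k\geq0$ and unitary on $\mathbb R$, and its determinant has lost the zero $k_1$. After $N$ such steps the remaining factor has determinant one. By reflection it has no poles, so it equals $I$. ∎

The definition also admits poles on the segment $i(0,q_0]$. These give the space-periodic breathers and the rogue waves.

### 3.2. Bounds for the potential

**Proposition 4.** *With $\alpha$ and $R$ as in (1.5), a reflectionless solution satisfies*
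$$|q|\le\alpha,\qquad|q_x|\le8\alpha R,\qquad|q_{xx}|\le48\alpha R^2\qquad\text{on }\mathbb R^2.$$

*Proof.* Expand $W=I+\sum_{l\ge1}W_l\zeta^l$ with $\zeta=1/k$, and put $\kappa=\max_j|k_j|$. By (3.2), this series is majorized coefficientwise by
$$\prod_j\Big(1+\frac{2\eta_j\zeta}{1-\kappa\zeta}\Big),\quad\text{and hence by}\quad\Big(1-\frac{\alpha\zeta}{1-\kappa\zeta}\Big)^{-1}=1+\frac{\alpha\zeta}{1-R\zeta}.$$
Thus $\|W_l\|\le\alpha R^{l-1}$. Comparing powers of $k$ in (3.1) gives
$$q=q_b-2i(W_1)_{12},\qquad\partial_xW_l=i[\sigma_3,W_{l+1}]+QW_l-W_lQ_b.$$
Since $W_1=-2i\sum_j\eta_j\Pi_j$ and $|(\Pi_j)_{12}|\le\frac12$, we get $|q|\le\alpha$. Then $\|\partial_xW_l\|\le4\alpha R^l$, so $|q_x|\le8\alpha R$. Differentiating once more gives
$$\|\partial_x^2W_1\|\le8\alpha R^2+8\alpha^2R+8\alpha R^2\le24\alpha R^2,$$
which proves the last bound. ∎

The first of these bounds is the familiar amplitude law for Darboux transformations; see, for example, [22].

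## 4. Soliton solutions of the full equation

Let $q$ be reflectionless, with $k_j\neq i/2$ for all $j$. Put $\mu_b=iq_b/z_*$ and
$$v_0=(\mu_b,1)^T,\qquad v_j=G_j(i/2)\,v_{j-1},\qquad\psi=e^{\omega(x+it)/2}v_N.\tag{4.1}$$
By (3.1), $\psi$ is a nonzero solution of (2.1) at $k=i/2$. So (2.2) is a global smooth solution of (1.3), with no smallness assumption. In the setting of Proposition 3, it agrees with (2.5) up to a rotation about $\mathbf e_3$.

Write $n=\cos\vartheta$ with $0\le\vartheta\le\pi$, and define $d_j\in(0,\pi]$ by
$$\sin\frac{d_j}2=\frac{2\eta_j}{|k_j-\frac i2|+|k_j+\frac i2|}.$$

**Theorem 3.** *For all $(x,t)$,*
$$|\vartheta-\vartheta_0|\le d_1+\dots+d_N.$$
*Every $\vartheta\in[0,\pi]$ that satisfies this inequality is attained by some solution with the given poles. In particular, complete reversal $n=-1$ is possible exactly when $\vartheta_0+\sum_jd_j\ge\pi$.*

*Proof.* Identify $\mathbb{CP}^1$ with the unit sphere. Its distance is given by
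$$\sin\tfrac12\operatorname{dist}([u],[v])=\frac{|\det(u,v)|}{|u||v|}.$$
Then $\vartheta$ is the distance from $[v_N]$ to $[(0,1)^T]$, and $\vartheta_0$ is the distance from $[v_0]$ to the same point.

In an orthonormal eigenbasis of $\Pi_j$ we have $G_j(i/2)=\operatorname{diag}(b,1)$, where $b=(\frac i2-k_j)/(\frac i2-\bar k_j)$. If $v$ has coordinates $(c_1,c_2)$ in this basis, then
$$|\det(v,G_jv)|=|1-b||c_1c_2|,\qquad|v||G_jv|\ge(1+|b|)|c_1c_2|.$$
The second relation is the Cauchy–Schwarz inequality, and it is an equality when $|c_2|^2=|b||c_1|^2$. Since $|1-b|/(1+|b|)=\sin(d_j/2)$, we obtain
$$\operatorname{dist}([v_{j-1}],[v_j])\le d_j.\tag{4.2}$$
The triangle inequality proves the bound.

As $\Pi_j$ varies, the distance in (4.2) takes every value in $[0,d_j]$. Conjugating $\Pi_j$ by unitary matrices that fix $[v_{j-1}]$ produces every direction. The projections $\Pi_j(0,0)$ are arbitrary, so we can move along a meridian by any total amount up to $\sum_jd_j$. ∎

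**Case 1.** For $k_j=i\eta_j$ with $\eta_j<\frac12$, we have $d_j=2\arcsin2\eta_j$. The largest tilt is
$$\min\Big(\pi,\ \vartheta_0+2\sum_j\arcsin2\eta_j\Big),$$
where a double pole counts twice. For $N=1$ this covers the time-periodic ($\eta_1>q_0$) and space-periodic ($\eta_1<q_0$) breathers displayed in [5].

**Case 2.** For rogue waves, $k_1=\dots=k_N=iq_0$ and $d_j=2\vartheta_0$. The largest tilt is $\min(\pi,(2N+1)\vartheta_0)$. The amplification factor $2N+1$ of the cubic model [22] thus holds exactly for the angle, until the magnetization reverses.

## 5. Validity of the cubic model for all times

### 5.1. An estimate at fixed time

**Theorem 4.** *The lift of any admissible solution $q$ satisfies*
$$\big|p(x+1,t)-2e^{i\phi(x+1,t)}q(x,t)\big|\le\|q_{xx}(t)\|_\infty+16\|q(t)\|_\infty^3\tag{5.1}$$
*for all $x$ and $t$.*

*Proof.* We have $\int_0^\infty e^{-s}(1-s)\,ds=0$ and $\int_0^\infty e^{-s}(1-s)^2\,ds=1$. Taylor's formula therefore gives
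$$|(\mathcal Kq)(x+1)-q(x)|\le\tfrac12\|q_{xx}\|_\infty.$$
By (2.7),
$$|\mu-\mathcal Kq|\le4r^3,\qquad\Big|\mu-\frac{\mu}{1+|\mu|^2}\Big|=\frac{|\mu|^3}{1+|\mu|^2}\le4r^3.$$
Add these three bounds and use (2.9). ∎

The shift by one unit of length is only a translation of the exact solution. It removes the error of order $q_x$.

Theorem 4 also applies to the Cauchy problem for (1.3). Given a datum with $n^0>0$, take $q^0$ from Proposition 1. As long as the solution of (1.4) with datum $q^0$ is admissible, its lift solves (1.3) with the given datum, by Proposition 2.

Estimate (5.1) already compares the moduli $|p|$ and $2|q|$. It remains to control the phase $\phi$.

### 5.2. Reflectionless solutions

**Theorem 5.** *Let $q$ be reflectionless with $\alpha\le\frac18$, and let $(p,n)$ be given by (4.1) and (2.2). Then*
$$\sup_{(x,t)\in\mathbb R^2}\big|p(x+1,t)-2e^{i\omega t}q(x,t)\big|\le88\,\alpha R^2.$$

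*Proof.* By Proposition 4, $q$ is admissible. Since $|k_j-\frac i2|+|k_j+\frac i2|\ge1$, we have $d_j\le2\arcsin2\eta_j$. The function $\arcsin$ is superadditive on $[0,1]$, so
$$\vartheta_0+\sum_jd_j\le\arcsin2\alpha<\frac\pi2.$$
By (4.2), every ratio $\mu_j=(v_j)_1/(v_j)_2$ then satisfies
$$|\mu_j|\le\tan\big(\tfrac12\arcsin2\alpha\big)\le2\alpha.$$
In particular, $(p,n)$ is the lift of $q$, and Theorem 4 applies.

To estimate the phase, write $G_j(i/2)=I-g_j\Pi_j$, where
$$g_j=\frac{4\eta_j}{1+2\eta_j+2i\operatorname{Re}k_j},\qquad|g_j|\le4\eta_j\le\tfrac14,\qquad|\operatorname{Im}g_j|\le8\eta_j|k_j|.$$
Then
$$\frac{(v_j)_2}{(v_{j-1})_2}=1-g_j\big((\Pi_j)_{22}+(\Pi_j)_{21}\mu_{j-1}\big).$$
Here $(\Pi_j)_{22}$ is real and lies in $[0,1]$, and $|(\Pi_j)_{21}\mu_{j-1}|\le\alpha$. The real part of this ratio is therefore at least $1-\frac14\cdot\frac98>\frac23$. Its imaginary part has modulus at most $8\eta_j|k_j|+4\eta_j\alpha\le8\eta_jR$. So its argument has modulus at most $12\eta_jR$.

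Summing over $j$, and using $\sum_j\eta_j\le\alpha/2$ and (4.1), we find
$$|e^{i\phi}-e^{i\omega t}|\le12\alpha R\qquad\text{on }\mathbb R^2.$$
By Theorem 4 and Proposition 4, the total error is at most
$$48\alpha R^2+16\alpha^3+24\alpha^2R\le88\alpha R^2.\qquad∎$$

The long-wave scaling is
$$q(x,t)=\varepsilon U(\varepsilon x,\varepsilon^2t),\qquad q_0=\varepsilon a,\tag{5.2}$$
where $U(\xi,\tau)$ solves $iU_\tau=U_{\xi\xi}+2(|U|^2-a^2)U$. Under (5.2), both $\alpha$ and $R$ are proportional to $\varepsilon$. Theorem 5 therefore gives an error $O(\varepsilon^3)$ for a wave of size $\varepsilon$.

### 5.3. Solutions with radiation

For constants $q_\pm$ of modulus $q_0$, put
$$\delta(t)=\inf_{x_0}\Big(\|q-q_-\|_{L^2(-\infty,x_0)}+\|q-q_+\|_{L^2(x_0,\infty)}\Big).$$

**Theorem 6.** *Let $q$ be admissible. Suppose that $r(t)\le\frac14$, $q_x(t)\in L^2$ and $\delta(t)<\infty$ for all $t\in J$. Then, after a fixed rotation about $\mathbf e_3$, the lift satisfies*
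$$\big|p(x+1,t)-2e^{i\omega t}q(x,t)\big|\le\|q_{xx}\|_\infty+Cr^3+Cr\big(\delta+\|q_x\|_2\big)\|q_x\|_2.$$
*Here $C$ is an absolute constant, and the right side is evaluated at time $t$.*

*Proof.* By (2.7) and (2.8), $|\mu|\le\frac12$ and $\mu_x$ is bounded. Differentiating (2.7) gives
$$\mu_x=\mathcal K(q_x+\bar q_x\mu^2)+\mathcal K(2\bar q\mu\,\mu_x).$$
The operator $\mathcal K(2\bar q\mu\,\cdot)$ has norm at most $\frac14$ on both $L^2$ and $L^\infty$. The Neumann series yields
$$\|\mu_x\|_s\le2\|q_x\|_s,\qquad s=2,\infty.\tag{5.3}$$
Subtracting the identity $0=-\mu_\pm+q_\pm+\bar q_\pm\mu_\pm^2$ from (2.8) gives
$$(\mu-\mu_\pm)\big(1-\bar q_\pm(\mu+\mu_\pm)\big)=(q-q_\pm)+(\bar q-\bar q_\pm)\mu^2-\mu_x.$$
Since $|\bar q_\pm(\mu+\mu_\pm)|\le\frac14$, it follows that
$$|\mu-\mu_\pm|\le C\big(|q-q_\pm|+|\mu_x|\big).\tag{5.4}$$
Thus $\mu-\mu_\pm\in H^1(\mathbb R_\pm)$, and $\mu\to\mu_\pm$ as $x\to\pm\infty$.

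By (2.8), $\phi_x=-2\operatorname{Im}(\bar q\mu)$ and $\bar q\mu=\bar\mu_x\mu+|\mu|^2-|\mu|^2q\bar\mu$. Taking imaginary parts gives
$$\phi_x=2\operatorname{Im}\big(H(\mu)\mu_x\big),\qquad H(\mu)=\frac{\bar\mu}{1-|\mu|^2}.\tag{5.5}$$
The function $H$ is Lipschitz on $|\mu|\le\frac12$. Replace $H(\mu)$ by $H(\mu_-)$ for $x<x_0$, and by $H(\mu_+)$ for $x>x_0$. The resulting terms are exact derivatives, and their integrals are $O(r^2)$. The remainders are integrable, by (5.3), (5.4) and the Cauchy–Schwarz inequality. Hence $\phi(-\infty,t)$ exists, and
$$|\phi(x,t)-\phi(-\infty,t)|\le Cr^2+C\big(\delta+\|q_x\|_2\big)\|q_x\|_2.$$

Finally, the time equation in (2.1) gives
$$\phi_t=1+2(|q|^2-q_0^2)-2\operatorname{Re}\big((\bar q+\bar q_x)\mu\big).$$
We have $q_x\to0$ as $x\to-\infty$, because $q_x\in L^2$ and $q_{xx}$ is bounded. So the right side converges to $1-2q_0\tan(\vartheta_0/2)=\omega$, boundedly on compact time intervals. Hence $\phi(-\infty,t)=\omega t+\text{const}$, and a rotation removes the constant. The claim now follows from Theorem 4. ∎

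**Corollary 1.** *Under the scaling (5.2), suppose that $\|U\|_{W^{2,\infty}}$, $\|U_\xi\|_2$ and the quantity $\delta$ formed with $U$ are bounded uniformly in $\tau\in\mathbb R$. Then, for all small $\varepsilon$,*
$$\sup_{(x,t)\in\mathbb R^2}\big|p(x+1,t)-2\varepsilon e^{i\omega t}U(\varepsilon x,\varepsilon^2t)\big|\le C_U\,\varepsilon^3.$$
*For $a=0$, this holds for every solution with datum in $H^\infty(\mathbb R)$.*

*Proof.* The quantities $r$, $\|q_{xx}\|_\infty$, $\delta$ and $\|q_x\|_2$ scale as $\varepsilon$, $\varepsilon^3$, $\varepsilon^{1/2}$ and $\varepsilon^{3/2}$, respectively. For $a=0$, the classical conservation laws [23] bound $\|U(\tau)\|_{H^3}$ uniformly in $\tau$. ∎

### 5.4. Optimality of the order

By (2.9), (5.3) and (5.5), the lifts in Theorem 5 and Corollary 1 are long waves, in the sense that $|p_x|\le C\varepsilon^2$. No other family of long waves gives a better order, even on one unit of slow time.

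**Theorem 7.** *Let $U$ be a bounded nonconstant solution as in (5.2) for $0<\tau<1$, with $|U|\to a$ and $U_\xi\to0$ as $\xi\to-\infty$. There is no sequence $\varepsilon\to0$ with solutions of (1.3) such that $n>0$, $|p_x|\le C\varepsilon^2$ and*
$$\sup_{x\in\mathbb R,\ 0<t<\varepsilon^{-2}}\big|p(x+1,t)-2\varepsilon e^{i\omega t}U(\varepsilon x,\varepsilon^2t)\big|=o(\varepsilon^3).$$

*Proof.* Suppose that such a sequence exists, and write $p(x+1,t)=2\varepsilon e^{i\omega t}P(\varepsilon x,\varepsilon^2t)$. Then $P-U=o(\varepsilon^2)$ uniformly, and $P_\xi$ is bounded. Hence $P_\xi\to U_\xi$ weakly-$*$ in $L^\infty$.

Equation (1.3) becomes
$$iP_\tau=(nP_\xi-Pn_\xi)_\xi+\varepsilon^{-2}(\omega-n)P,\qquad n=\sqrt{1-4\varepsilon^2|P|^2}.$$
Expanding $n$ and $\omega$, we obtain, in the sense of distributions,
$$iP_\tau-P_{\xi\xi}-2(|P|^2-a^2)P=2\varepsilon^2\Big[(P^2\bar P_\xi)_\xi+(|P|^4-a^4)P\Big]+O(\varepsilon^4).$$
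The left side is $o(\varepsilon^2)$ in distributions, because it vanishes for $P=U$. Therefore $Y=U^2\bar U_\xi$ satisfies
$$Y_\xi=-(|U|^4-a^4)U.$$
Since $2\operatorname{Re}(\bar YU)=|U|^2(|U|^2)_\xi$, it follows that
$$\partial_\xi\Big(|Y|^2+\tfrac14(|U|^4-a^4)^2\Big)=0.$$
The quantity in brackets tends to zero as $\xi\to-\infty$, so it vanishes identically. Thus $|U|\equiv a$ and $U_\xi\equiv0$. The equation for $U$ then gives $U_\tau\equiv0$, which is a contradiction. ∎

## 6. Conclusions and discussions

The RH problem of [5] solves the undamped mLL equation without truncation, through formula (2.5). For poles of arbitrary order, Theorem 3 gives the exact range of the tilt and the threshold for reversal. In the long-wave regime, each reflectionless solution of the cubic model describes an exact solution for all times, with an error of the optimal order $\varepsilon^3$.

These estimates concern a suitably chosen exact solution, whose initial value differs from $2q(\cdot,0)$ by $O(\varepsilon^3)$ after translation. They do not assert that two solutions with identical data remain close, and so they are consistent with modulational instability.

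Two questions remain open. For solutions that develop the oscillatory wedge of [10], the quantity $\delta(t)$ grows. Theorem 4 still controls the modulus uniformly whenever $U$ and its first two derivatives stay bounded, but Theorem 6 allows a slow drift of the phase. We have not determined whether this drift is unavoidable. Gilbert damping is also not covered, since the proofs rely on the Lax pair.
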